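# Every Lottery Can Be Compressed: Optimal Metric Distortion with Bounded Randomness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that any lottery of metric distortion $\rho$ can be replaced, in deterministic polynomial time, by a uniform lottery on $K$ entries with distortion at most $\rho+(\rho+1)\sqrt{5/(8K)}$. No assumption on the support is needed. Thus bounded randomness approaches the optimal randomized distortion on every profile. We prove that the rate $K^{-1/2}$ in this statement is optimal. Together with the best known randomized rule, the theorem shows that 7 entries beat distortion 3 (previously 164) and that 44 entries beat $5/2$. We also show that the optimal distortion of deterministic committees of $K$ distinct members converges to the optimal randomized single-winner distortion.

## 1. Introduction

A profile $P$ consists of $n$ voters, a set $C$ of $m$ candidates, and a strict ranking $\succ_v$ for each voter $v$. A pseudometric $d$ on voters and candidates is *consistent* if $a\succ_v b$ implies $d(v,a)\le d(v,b)$. Write $\mathbb E_v$ for the average over voters, and put
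$$\mathrm{SC}(j)=\mathbb E_v\,d(v,j),\qquad \mathrm{OPT}=\min_j\mathrm{SC}(j),\qquad \mathrm{SC}(z)=\sum_jz_j\,\mathrm{SC}(j)\quad(z\in\mathbb R_{\ge0}^C).$$
The distortion $\mathrm{dist}(p)$ of a lottery $p$ is the least $\rho$ such that $\mathrm{SC}(p)\le\rho\,\mathrm{OPT}$ for every consistent $d$.

A *$K$-list* is the uniform lottery on a multiset of $K$ candidates. Let $\rho^*(P)$ be the least distortion of a lottery on $P$, and let $\rho_K(P)$ be the least distortion of a $K$-list. Let $\rho^*$ and $\rho_K$ be their suprema over all profiles.

### Previous results

The optimal deterministic distortion is $\rho_1=3$ [1, 9]. The upper bound on $\rho^*$ was lowered to $2.753$ in [7], to $5/2$ in [8, 17], and further by Shah [15]. The best known bounds are
$$2.1126\le\rho^*\le2.1248,\tag{1}$$
due to Charikar and Ramakrishnan [4] and to Cai, Frank, Hastings, Ramakrishnan, Wang and Ye [2], respectively.

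Cai, Gao, Ramakrishnan and Wang [3] proved that $\rho_K<3$ for some $K$, and conjectured that $K=2$ suffices. The best quantitative bounds we know are those of Jia and Peng [12], namely $\rho_{164}<3$ and
$$\rho_K\le\frac52+3\Big(\frac{\pi}{8K}\Big)^{1/3}+2\sqrt{\frac{\pi}{8K}}\qquad(K\ge802).\tag{2}$$
Their tool is a conditional compression theorem. If $\mathrm{dist}(p)\le\rho$ and *every candidate in the support of $p$* has distortion at most $H$, then some $K$-list has distortion at most $\rho+(H+1)\sqrt{\pi/(8K)}$. Among the questions they leave open are these:

- Is $\inf_K\rho_K=\rho^*$?
- Does a fixed list size achieve $5/2$?
- Can one avoid enumerating $m^{O(K)}$ multisets?
- Do such guarantees extend to committees without repeated members?

Seddighin and Seddighin [14] recently showed that two candidates with *unequal* probabilities achieve $3-\varepsilon$, for an extremely small constant $\varepsilon>0$. The uniform conjecture remains open.

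### New results

We answer all four questions affirmatively. Define
$$Q_K=\sum_{j=1}^K\prod_{i=0}^{j-1}\Big(1-\frac iK\Big),\qquad \delta_K=\sqrt{\frac1{2K}-\frac{Q_K}{6K^2}}<\frac1{\sqrt{2K}}.$$

**Theorem 1 (unconditional compression).** Let $p$ be any lottery with $\mathrm{dist}(p)\le\rho$, let $K\ge1$, and let $\theta\ge\frac{\sqrt5}2\delta_K$. There is a $K$-list $q$, with entries in the support of $p$, such that $\mathrm{dist}(q)\le\rho+(\rho+1)\theta$. In particular, one can achieve
$$\mathrm{dist}(q)\le\rho+(\rho+1)\sqrt{\frac5{8K}}.$$
For rational $p$ and $\theta$, the list can be found deterministically in time polynomial in $K$ and the input length.

**Corollary 2.** We have $\lim_{K\to\infty}\rho_K=\inf_K\rho_K=\rho^*$. For every $K\ge1$ and every profile $P$,
$$\rho_K(P)\le\rho^*(P)+\frac{2.471}{\sqrt K},\qquad\text{and hence}\qquad \rho_K\le2.1248+\frac{2.471}{\sqrt K}.$$
Moreover, $\rho_7<2.99$ and $\rho_{44}<5/2$. Lists attaining these bounds can be computed in time polynomial in $n$, $m$ and $K$.

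This improves the limit, the exponent and the range of validity of (2). At $K=802$, the bound falls from about $2.78$ to below $2.22$.

**Theorem 3 (the rate is optimal).** For every $K\ge1$ there is a profile $P$ with $\rho^*(P)\le2$ on which every lottery supported on at most $K$ candidates, uniform or not, has distortion at least $2+1/(9\sqrt K)$. Consequently,
$$\sup_P\big(\rho_K(P)-\rho^*(P)\big)=\Theta(K^{-1/2}).$$

At the price of a larger constant, we can compare costs metric by metric and round every coordinate to an adjacent integer.

**Theorem 4 (ordinal rounding).** Let $z\in\mathbb R^C_{\ge0}$ have integer sum $K\ge1$. There is a vector $\hat z$ with sum $K$ and $\hat z_j\in\{\lfloor z_j\rfloor,\lceil z_j\rceil\}$ for all $j$ such that, simultaneously for all consistent metrics,
$$\mathrm{SC}(\hat z)\le\Big(1+\frac9{\sqrt K}+\frac{14}K\Big)\mathrm{SC}(z).$$
For rational $z$, it can be found in deterministic polynomial time.

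Now consider choosing $K\le m$ *distinct* candidates. The cost of a committee is the sum of its members' social costs, and the benchmark is the cheapest such committee. Let $\rho_K^{\rm com}$ be the optimal distortion of a deterministic rule. The best previous upper bound we know for general metrics is 3, obtained by iterating an optimal single-winner rule [9, 10].

**Corollary 5.** We have $\rho^*\le\rho_K^{\rm com}\le(1+9/\sqrt K+14/K)\,\rho^*$. The upper bound is attained by a polynomial-time rule.

Only the numerical constants in Corollary 2 use the computer-verified upper bound in (1). Everything else is proved from scratch. Theorem 3 concerns the loss on a given profile, and does not determine the order of $\rho_K-\rho^*$. We also do not settle whether $\rho_2<3$.

### Method

Like [12], we first modify the lottery and then sample from it. We measure the sampling error along each voter's ranking, as in [3, 5, 12]. The modification is a short run of the simultaneous veto process of Kizilkaya and Kempe [13], started from the given lottery.

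The new point is that we never bound the cost of the surviving candidates. If some survivor is expensive in a metric, then the vetoed mass was also expensive in that metric. The saving from removing it cancels the larger sampling error.

## 2. Preliminaries

Write $t_+=\max\{t,0\}$. We use the biased metrics of [4, 7]. An *offset vector* is a vector $x\in\mathbb R_{\ge0}^C$ with $\min_jx_j=0$. Given $x$, define
$$y_v(j)=\min_{k:\,j\succeq_vk}x_k,\qquad e_v=\max_{i\succeq_vj}(x_i-x_j),\qquad L(j)=\mathbb E_v\,y_v(j),\qquad R=\mathbb E_v\,e_v,$$
and extend $L$ linearly to vectors. If $a\succeq_vb$, then $y_v(a)\le y_v(b)$. Also, for all $v$ and $j$,
$$0\le y_v(j)\le x_j\le y_v(j)+e_v.\tag{3}$$

**Lemma 6 ([4, 7]).** For $\lambda\ge0$, a lottery $p$ has $\mathrm{dist}(p)\le1+2\lambda$ if and only if $L(p)\le\lambda R$ for every offset vector.

*Proof.* Given a consistent $d$ with optimal candidate $o$, put $x_j=d(o,j)$. If $j\succeq_vk$, then $d(v,j)\le d(v,k)\le d(v,o)+x_k$, and so also $x_j\le2d(v,o)+x_k$. Hence $\mathrm{SC}(p)\le\mathrm{OPT}+L(p)$ and $R\le2\,\mathrm{OPT}$. This proves sufficiency.

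Conversely, given $x$, give the edge $vj$ of the complete voter–candidate bipartite graph the length $\ell(v,j)=e_v/2+y_v(j)$. By (3),
$$\ell(v,k)+\ell(u,k)+\ell(u,j)\ge e_v/2+e_u+y_u(j)\ge e_v/2+x_j\ge\ell(v,j).$$
So the shortest-path pseudometric agrees with $\ell$ on edges. It is consistent, and it has $\mathrm{OPT}=R/2$ and $\mathrm{SC}(p)=R/2+L(p)$. This proves necessity. ∎

A *bottom set* of $v$ consists of her $r$ least preferred candidates, for some $0\le r\le m$. For vectors $q,w$ with the same sum, let
$$\Delta_v(q,w)=\max\{q(B)-w(B):B\text{ a bottom set of }v\}\ge0.$$

**Lemma 7.** Suppose that $q$ and $w$ have the same sum and agree outside a nonempty set $S$. Let $f:C\to\mathbb R$ satisfy $f(a)\le f(b)$ whenever $a\succ_vb$. Then
$$\sum_j(q_j-w_j)f(j)\le\Delta_v(q,w)\,\big(\max_Sf-\min_Sf\big).$$

*Proof.* The left side equals $\int_{\min_Sf}^{\max_Sf}(q-w)(\{f>t\})\,dt$. Each set $\{f>t\}$ is a bottom set of $v$. ∎

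## 3. Sampling

We need the second moment of the one-sided Kolmogorov–Smirnov statistic. Its distribution is classical [16]. We include a short derivation by the rate-conservation argument of queueing theory.

**Lemma 8.** Let $\widehat F$ be the empirical distribution function of $K$ independent uniform points of $[0,1]$, and let $D=\max_{0\le t\le1}(\widehat F(t)-t)$. Then $\mathbb E D^2=\delta_K^2$.

*Proof.* For $0\le k\le K$, place $k$ independent uniform points in $[0,K)$ and repeat them with period $K$. Put
$$V(s)=\max_{t\ge0}\big(\#\{\text{points in }[s,s+t]\}-t\big).$$
Since $k\le K$, it suffices to maximize over $t<K$. The law of $V(s)$ does not depend on $s$. Let $W_k$ have this law, so that $W_0=0$ and $W_K$ is distributed as $KD$.

Between points, $V$ is continuous and has slope 1 wherever it is positive. At a point $s$ we have $V(s)=1+V(s+)$. Given the position $s$ of one of the $k$ points, $V(s+)$ is distributed as $W_{k-1}$. For $r\ge2$, the total change of $V^r$ over one period is zero. Taking expectations gives
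$$rK\,\mathbb E W_k^{r-1}=k\,\mathbb E\big[(1+W_{k-1})^r-W_{k-1}^r\big].$$
With $a_k=\mathbb EW_k$ and $b_k=\mathbb EW_k^2$, the cases $r=2,3$ read
$$a_k=\tfrac kK\big(a_{k-1}+\tfrac12\big),\qquad b_k=\tfrac kK\big(b_{k-1}+a_{k-1}+\tfrac13\big).$$
Let $\pi_j=\prod_{i=0}^{j-1}(1-i/K)$. Unrolling the recurrences gives $\pi_ja_{K-j}=\frac12\sum_{i=j+1}^K\pi_i$ and
$$b_K=\sum_{j=1}^K\pi_j\big(a_{K-j}+\tfrac13\big)=\sum_{i=1}^K\pi_i\Big(\frac i2-\frac16\Big).$$
Since $i\pi_i=K(\pi_i-\pi_{i+1})$, we have $\sum_{i=1}^Ki\pi_i=K$. Thus $b_K=K/2-Q_K/6=K^2\delta_K^2$. ∎

**Lemma 9.** For every lottery $w$ there is a $K$-list $q$, with entries in the support of $w$, such that $\mathbb E_v\,\Delta_v(q,w)^2\le\delta_K^2$. For rational $w$, it can be found deterministically in time polynomial in $K$ and the input length.

*Proof.* Draw the $K$ entries independently from $w$. Fix a voter $v$, with bottom sets $B_0\subset\dots\subset B_m$. The draws can be generated from uniform variables $U_1,\dots,U_K$ so that the $i$th draw lies in $B_r$ exactly when $U_i\le w(B_r)$. Under this coupling, $\Delta_v(q,w)\le D$. By Lemma 8 and linearity, the expectation of $\mathbb E_v\Delta_v(q,w)^2$ is at most $\delta_K^2$.

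To derandomize, fix the entries one at a time, each time minimizing the conditional expectation of this quantity. Given some fixed entries, the counts $Kq(B_0),\dots,Kq(B_m)$ form a Markov chain with explicit shifted binomial transitions. The running maximum of $q(B_r)-w(B_r)$ takes at most $(K+1)(m+1)$ values. For each voter, dynamic programming over $r$, the count and the running maximum therefore computes the conditional expectation exactly in polynomial time. ∎

## 4. Unconditional compression

### Proof of Theorem 1

The construction has two steps.

1. **Veto.** Give candidate $j$ the score $(1+\theta)p_j$. During the time interval $[0,\theta]$, each voter lowers, at rate $1/n$, the score of her least preferred candidate among those with positive score. The total score falls at rate 1, so the final scores form a lottery $w$. Let $S$ be its support.
2. **Sample.** Let $q$ be the $K$-list that Lemma 9 gives for $w$.

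The veto step has at most $m$ phases. In each phase all rates are constant multiples of $1/n$, so the step can be carried out exactly in polynomial time. Neither step depends on a metric.

Fix an offset vector $x$, and define
$$Y_v=\max_{a\in S}y_v(a),\qquad Z_v=(Y_v-R)_+,\qquad Z=\mathbb E_vZ_v.$$

*The saving from the veto.* Suppose that $v$ is lowering the score of $c$ at some moment. Every member of $S$ has positive score at that moment, so $v$ weakly prefers every member of $S$ to $c$. Hence $y_v(c)\ge Y_v$. Averaging the last inequality of (3) over voters gives $L(c)\ge x_c-R$. Therefore
$$L(c)\ge x_c-R\ge y_v(c)-R\ge Y_v-R.$$
Also $L(c)\ge0$, so $L(c)\ge Z_v$. Each voter removes total mass $\theta/n$, and thus
$$L(w)\le(1+\theta)L(p)-\theta Z.\tag{4}$$

*A second-moment bound.* For any voters $u,v$ and any $a\in S$, (3) gives $y_v(a)\le x_a\le y_u(a)+e_u$. Hence $Y_v\le Y_u+e_u$, and so $Z_v\le Z_u+e_u$. Averaging over $u$ gives $Z_v\le Z+R$ for every $v$. It follows that $\mathbb E_vZ_v^2\le Z(Z+R)$. Since $0\le Y_v\le R+Z_v$,
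$$\mathbb E_vY_v^2\le R^2+3RZ+Z^2=\tfrac54(R+Z)^2-\tfrac14(R-Z)^2\le\tfrac54(R+Z)^2.\tag{5}$$

*The loss from sampling.* Apply Lemma 7 with $f=y_v\ge0$. Then use Cauchy–Schwarz, Lemma 9 and (5):
$$L(q)-L(w)\le\mathbb E_v\big[\Delta_v(q,w)\,Y_v\big]\le\delta_K\cdot\tfrac{\sqrt5}2(R+Z)\le\theta(R+Z).\tag{6}$$

When we add (4) and (6), the terms in $Z$ cancel:
$$L(q)\le(1+\theta)L(p)+\theta R.$$
Write $\rho=1+2\lambda$. By Lemma 6, $L(p)\le\lambda R$. So $L(q)\le(\lambda+\theta(\lambda+1))R$ for every offset vector. Applying Lemma 6 again gives $\mathrm{dist}(q)\le\rho+(\rho+1)\theta$. Finally, $\frac{\sqrt5}2\delta_K<\sqrt{5/(8K)}$. ∎

### Proof of Corollary 2

An optimal lottery for a given profile can be computed in polynomial time [11]. Indeed, $\mathrm{dist}(p)\le\rho$ says that for each candidate $o$, the linear form $d\mapsto\rho\,\mathrm{SC}(o)-\mathrm{SC}(p)$ is nonnegative on the polyhedral cone of consistent pseudometrics. By Farkas' lemma, this is a linear system of polynomial size in $p$, $\rho$ and dual multipliers.

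Apply Theorem 1 to this lottery, with a rational $\theta$ between $\frac{\sqrt5}2\delta_K$ and $\sqrt{5/(8K)}$. Since $Q_K\ge1$, there is such a $\theta$ with $O(\log(K+1))$ bits. We obtain
$$\rho^*(P)\le\rho_K(P)\le\rho^*(P)+(\rho^*+1)\sqrt{5/(8K)}.$$
Taking suprema over $P$ gives $\lim_K\rho_K=\inf_K\rho_K=\rho^*$.

By (1), $(\rho^*+1)\sqrt{5/8}\le3.1248\sqrt{5/8}<2.471$. For $K=44$, this gives $\rho_{44}\le2.1248+2.471/\sqrt{44}<2.498$.

For $K=7$,
$$Q_7=1+\frac67+\frac{30}{7^2}+\frac{120}{7^3}+\frac{360}{7^4}+\frac{720}{7^5}+\frac{720}{7^6}=3.018\ldots>3.$$
So $\delta_7^2<\frac1{14}-\frac1{98}=\frac3{49}$, and $\frac{\sqrt5}2\delta_7<\frac{\sqrt{15}}{14}<0.2767$. Taking $\theta=0.2767$ gives
$$\rho_7\le2.1248+3.1248\cdot0.2767<2.99.\qquad∎$$

## 5. The matching lower bound

We need an election in which every set of $K$ candidates is beaten, member by member, by a single challenger with margin $\Omega(K^{-1/2})$. Charikar, Ramakrishnan and Wang [6] proved that such elections exist. We also need a lottery of distortion at most 2 on the same election, so we give a self-contained construction with both properties.

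### Proof of Theorem 3

**The profile.** Let $k$ be the odd number in $\{K,K+1\}$, and let $M=k^2+k+1$. The candidates are all pairs $a=(t_a,T_a)$ with $T_a\subset[M]$, $|T_a|=k$ and $t_a\in[M]\setminus T_a$.

For uniform $\sigma\in\{\pm1\}^M$, put
$$\alpha_a=\sigma_{t_a},\qquad\beta_a=\operatorname{sgn}\sum_{i\in T_a}\sigma_i.$$
Then $\mathbb E[\alpha_b\beta_a]=\mu\,\mathbf 1[t_b\in T_a]$, where
$$\mu=2^{-(k-1)}\binom{k-1}{(k-1)/2}\ge\frac1{\sqrt{2K}}.$$
The inequality is trivial for $k=1$. Otherwise it follows from $4^{-r}\binom{2r}r\ge1/(2\sqrt r)$ with $2r=k-1\le K$.

A *structured ranking* draws $\sigma$ and orders the candidates by decreasing score $\alpha_a(2+\beta_a)$, breaking ties uniformly at random. A voter has a structured ranking with probability $\eta=4/(4+3\mu)$, and a uniformly random ranking otherwise. All probabilities are rational, so a finite profile $P$ realizes this distribution exactly.

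The sign of the score of $a$ minus the score of $b$ equals
$$\frac{\alpha_a-\alpha_b}2+\frac{(\alpha_a+\alpha_b)(\beta_a-\beta_b)}4,$$
as one checks separately for $\alpha_a\ne\alpha_b$ and $\alpha_a=\alpha_b$. Taking expectations, for $a\neq b$ a structured ranking puts $a$ above $b$ with probability
$$\frac12+\frac\mu8\big(\mathbf 1[t_b\in T_a]-\mathbf 1[t_a\in T_b]\big).\tag{7}$$

**The uniform lottery has distortion at most 2.** For nonempty $I\subseteq C$ and $j\notin I$, let $s(I,j)$ be the fraction of voters who rank all of $I$ above $j$. We claim that
$$\sum_{j\notin I}s(I,j)\le\frac{m-|I|}2.\tag{8}$$
Permutations of $[M]$ act transitively on the candidates and preserve the distribution of rankings. So the left side of (8) is the same for all singletons $I$. These $m$ values add up to $\binom m2$, so each equals $(m-1)/2$. If $|I|\ge2$, then (7) gives
$$s(I,j)\le\eta\Big(\frac12+\frac\mu8\Big)+\frac{1-\eta}3=\frac12.$$
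This proves (8).

Let $p$ be uniform on $C$. Fix an offset vector $x$, and let $I_t=\{j:x_j\le t\}$ for $t\ge0$. We have $y_v(j)>t$ exactly when $v$ ranks all of $I_t$ strictly above $j$. By (8),
$$L(p)=\frac1m\int_0^\infty\sum_{j\notin I_t}s(I_t,j)\,dt\le\frac1{2m}\int_0^\infty(m-|I_t|)\,dt=\frac1{2m}\sum_jx_j.$$
On the other hand, $e_v$ is at least the offset of $v$'s top choice. By symmetry, top choices are uniformly distributed, so $R\ge\frac1m\sum_jx_j$. Thus $L(p)\le R/2$, and Lemma 6 gives $\mathrm{dist}(p)\le2$.

**Small supports do worse.** Let $q$ have support $S$ with $|S|\le K$. Choose a $k$-set $T$ containing $t_b$ for all $b\in S$. Since $M>k+k^2$, we can choose $t\notin T\cup\bigcup_{b\in S}T_b$. The candidate $o=(t,T)$ is not in $S$. By (7), for each $b\in S$, a fraction $\frac12+\frac{\eta\mu}8$ of the voters prefer $o$ to $b$.

Take $x_o=0$ and $x_j=1$ for $j\ne o$. Then $R\le1$ and $L(q)=\frac12+\frac{\eta\mu}8$. By Lemma 6,
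$$\mathrm{dist}(q)\ge2+\frac{\eta\mu}4=2+\frac1{4/\mu+3}\ge2+\frac1{4\sqrt{2K}+3}\ge2+\frac1{9\sqrt K}.$$
The matching upper bound on $\rho_K(P)-\rho^*(P)$ follows from Theorem 1. ∎

## 6. Rounding and committees without repetition

### Proof of Theorem 4

Choose a rational $\tau$ with $\sqrt{2K}\le\tau\le\frac32\sqrt K$.

**Step 1: move mass upward.** Start from $w=z$, and call $j$ *active* while $w_j$ is not an integer. Each voter moves mass at rate $1/n$ from her worst active candidate to her best active candidate. A coordinate that reaches an integer never changes again. Stop at time $\tau$, or earlier if no candidate is active.

This process has at most $m$ linear phases. It preserves the sum $K$ and keeps $w_j\in[\lfloor z_j\rfloor,\lceil z_j\rceil]$. From now on, $w$ is the final vector and $S$ is the final active set. Let $\phi=w-\lfloor w\rfloor$ and $N=\sum_j\phi_j$. Then $N$ is an integer, and $N\le\min\{K,|S|\}$.

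**Step 2: round.** Let $\xi_j$ be independent Bernoulli variables with means $\phi_j$. With $B$ ranging over the bottom sets of $v$, put
$$A_v=\max_B\,(\xi-\phi)(B),\qquad A_v'=\max_B\,(\phi-\xi)(C\setminus B).$$
Each is the maximum partial sum, including the empty sum, of independent centered variables $X_1,\dots,X_m$ of total variance at most $N$.

Such a maximum has second moment at most $N$. Indeed, it equals $M_1$, where $M_{m+1}=0$ and $M_i=(X_i+M_{i+1})_+$. Independence then gives $\mathbb EM_i^2\le\mathbb EX_i^2+\mathbb EM_{i+1}^2$.

Hence some outcome $\xi$ satisfies $\mathbb E_v[A_v^2+A_v'^2]\le2N$. It can be found by conditional expectations as in Lemma 9, because each partial sum takes at most $m+1$ values.

Turn the support of $\xi$ into a set $T\subseteq S$ of size exactly $N$, either by only deleting elements or by only adding elements. Put $\hat z=\lfloor w\rfloor+\mathbf 1_T$. This vector has the required coordinates and sum. If we deleted elements, then $(\hat z-w)(B)\le A_v$ for every bottom set $B$ of $v$. If we added elements, then $(\hat z-w)(B)=(\phi-\mathbf 1_T)(C\setminus B)\le A_v'$. In both cases,
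$$\mathbb E_v\,\Delta_v(\hat z,w)^2\le2N.\tag{9}$$

**Analysis.** Fix a consistent $d$. Put $g_v=\mathbb E_u\,d(u,v)$ and $G=\mathbb E_vg_v$. For every candidate $j$, the triangle inequality gives
$$|\mathrm{SC}(j)-d(v,j)|\le g_v,\qquad G\le2\,\mathrm{SC}(j).\tag{10}$$
Let $\omega_v=\max_{j\in S}d(v,j)-\min_{j\in S}d(v,j)$ and $\bar\omega=\mathbb E_v\omega_v$. Set $\omega_v=0$ if $S$ is empty.

All of $S$ is active throughout Step 1. So when $v$ moves mass from $b$ to $a$, we have $d(v,b)-d(v,a)\ge\omega_v$. By (10), $\mathrm{SC}(a)-\mathrm{SC}(b)\le2g_v-\omega_v$. Therefore
$$\mathrm{SC}(w)\le\mathrm{SC}(z)+\tau(2G-\bar\omega).\tag{11}$$
This also holds if the process stops early, since then $\bar\omega=0$.

Suppose that $S\neq\emptyset$, and let $s=\min_{j\in S}\mathrm{SC}(j)$. Every $j\in S$ has $\mathrm{SC}(j)\le s+\bar\omega$. Thus $d(i,j)\le\mathrm{SC}(i)+\mathrm{SC}(j)\le2(s+\bar\omega)$ for $i,j\in S$, and so $0\le\omega_v\le2(s+\bar\omega)$. Also $|\omega_u-\omega_v|\le2d(u,v)$. It follows that
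$$\mathbb E_v\omega_v^2=\bar\omega^2+\tfrac12\mathbb E_{u,v}(\omega_u-\omega_v)^2\le\bar\omega^2+2G(s+\bar\omega)\le\big(\bar\omega+\sqrt{2Gs}\big)^2,$$
where the last step uses $G\le2s$. By Lemma 7, Cauchy–Schwarz and (9),
$$\mathrm{SC}(\hat z)-\mathrm{SC}(w)\le\sqrt{2N}\big(\bar\omega+\sqrt{2Gs}\big)\le\tau\bar\omega+2\sqrt{G\,\mathrm{SC}(\hat z)}.\tag{12}$$
Here we used $\sqrt{2N}\le\tau$ and $Ns\le\mathrm{SC}(\mathbf 1_T)\le\mathrm{SC}(\hat z)$. If $S=\emptyset$, then $\hat z=w$ and the outer inequality in (12) is trivial.

Adding (11) and (12) cancels $\bar\omega$. Put $\gamma=\tau/K$, so that $\sqrt{2/K}\le\gamma\le3/(2\sqrt K)$. By (10), $G\le2\,\mathrm{SC}(z)/K$. Hence
$$\mathrm{SC}(\hat z)\le(1+4\gamma)\,\mathrm{SC}(z)+2\gamma\sqrt{\mathrm{SC}(z)\,\mathrm{SC}(\hat z)}.$$
If $\mathrm{SC}(z)=0$, we are done. Otherwise $r=\sqrt{\mathrm{SC}(\hat z)/\mathrm{SC}(z)}$ satisfies $(r-\gamma)^2\le1+4\gamma+\gamma^2\le(1+2\gamma)^2$. So $r\le1+3\gamma$, and
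$$r^2\le1+4\gamma+2\gamma r\le1+6\gamma+6\gamma^2\le1+\frac9{\sqrt K}+\frac{14}K.\qquad∎$$

### Proof of Corollary 5

For the upper bound, we build a fractional committee by a continuous version of the iteration in [10]. Start from $z=0$. At each time $t\in[0,K)$, let $A=\{j:z_j<1\}$. Increase $z$ at rate $p^A$, where $p^A$ is an optimal lottery for the profile restricted to $A$. There are at most $K$ phases, each requiring one linear program. The final vector lies in $[0,1]^C$ and has sum $K$.

Fix a consistent metric, and let $c_1\le\dots\le c_m$ be the social costs of the candidates. At time $t$, at most $\lfloor t\rfloor$ candidates lie outside $A$. So $\mathrm{SC}(p^A)\le\rho^*c_{\lfloor t\rfloor+1}$. Integrating gives $\mathrm{SC}(z)\le\rho^*(c_1+\dots+c_K)$. Theorem 4 now rounds $z$ to a set of $K$ distinct candidates with the claimed cost.

For the lower bound, take any profile $P$. Replace each candidate by $K$ clones, ranked consecutively by every voter. Any metric consistent with $P$ extends to the new profile by placing the clones at the original point, and the optimal committee then costs $K\cdot\mathrm{OPT}$. Each committee projects to a $K$-list $q$ on $P$ and costs $K\cdot\mathrm{SC}(q)$. Thus $\rho_K^{\rm com}\ge\rho_K\ge\rho^*$. ∎
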